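\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bbm,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbbm 1}
\newcommand{\W}{\mathbf W}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\ot}{\otimes}
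\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hilb}{\mathbf{Hilb}}

\title{Annular representations of amalgamated free product categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the free product of rigid C*-tensor categories with amalgamation over an arbitrary common full subcategory, and determine the universal C*-algebra of its tube algebra up to strong Morita equivalence. This describes its annular representations together with their Fell topology.
\end{abstract}

\maketitle

\section{Introduction}

A rigid C*-tensor category $\cC$ has a unitary representation theory much like that of a discrete group. It is the representation theory of Ocneanu's \textit{tube algebra} $\cA\cC$ (\cite{O,GJ}), or equivalently the unitary Drinfeld center of the ind-completion of $\cC$ (\cite{PSV}). Amenability, the Haagerup property and property (T) (\cite{PV}) are statements about weak containment of these representations. One therefore wants to know the universal C*-algebra $C^*(\cA\cC)$ up to strong Morita equivalence, which carries more information than the W*-category $\Rep(\cA\cC)$ (see \cite{NY}).

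Free products of categories go back to Bisch and Jones (\cite{BJ}). Constructions appear in \cite{Y,IMP,GJR1}, the universal property in \cite{GJR2}, and a version for 2-categories glued along their 0-cells in \cite{Va}. Ghosh, Jones and Reddy \cite[Theorem 1.1]{GJR1} showed that the W*-category $\Rep(\cA(\cC_1*\cC_2))$ is a direct sum of four explicit pieces. They observed that their decomposition need not be topological, and asked for a description of the Fell topology. Amalgamation over a common subcategory was proposed as a subject for further study by Izumi, Morrison and Penneys \cite{IMP}. It is available for quantum groups (\cite{W,FF}), but we know of no construction for general categories.

In this note we construct the amalgamated free product $\cM=*_{\cE}\,\cC_i$ of any family $(\cC_i)_{i\in I}$ over any common full subcategory $\cE$ (Theorem \ref{exist}), and we compute $C^*(\cA\cM)$. No finiteness or amenability assumption is made. The answer involves two algebras, both defined in terms of the inclusions $\cE\subseteq\cC_i$ alone.

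For the first, set $A_i:=C^*(\cA\cC_i)$ and $B:=C^*(\cA\cE)$, and write $p_x$ for the projection attached to a simple object $x$. Let $P$ be the universal C*-algebra generated by the $A_i$ in which the copies of $B$ are identified and $p_xp_y=0$ for distinct $x,y\in\bigcup_i\Irr(\cC_i)$. A representation of $P$ is thus a family of representations of the $\cA\cC_i$ with a common restriction to $\cA\cE$.

For the second, let $\W$ be the set of words $a_1\ldots a_n$ with $n\ge2$, $a_k\in\Irr(\cC_{i_k})\setminus\Irr(\cE)$ and $i_1\neq i_2\ne\cdots\ne i_n\ne i_1$. The \textit{necklace algebra} is
\begin{equation}\label{neck}
\cN:=\bigoplus_{a_1\ldots a_n,\ b_1\ldots b_n}\ \ \bigoplus_{e_1,\ldots,e_n\in\Irr(\cE)}\ \ \bigotimes_{k=1}^n\cC_{i_k}(e_{k-1}\ot a_k,\,b_k\ot e_k),\qquad e_0:=e_n,
\end{equation}
where the first sum is over pairs of words in $\W$ with the same sequence $(i_1,\ldots,i_n)$. Its product and involution are given factor by factor by the formulas of the tube algebra; see \eqref{neckops}. It has an automorphism $\theta$ which moves the last tensor factor to the front. Our main result is the following.

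\begin{thm}\label{mainthm}
Let $(\cC_i)_{i\in I}$ be rigid C*-tensor categories with a common full subcategory $\cE$, and let $\cM=*_\cE\,\cC_i$. Then $C^*(\cA\cM)$ is strongly Morita equivalent to
$$P\ \oplus\ \big(C^*(\cN)\rtimes_\theta\Z\big).$$
\end{thm}

The first summand can be analyzed further. Put $p:=\sum_{e\in\Irr(\cE)}p_e$, and let $J_i$ be the closed span of $A_ipA_i$. Let $Q:=*_B\,pA_ip$ be the full amalgamated free product of C*-algebras. For a representation $\pi$ of $Q$, let $\Ind_i\pi$ be the representation of $A_i$ induced from $\pi|_{pA_ip}$. We write $\widehat A$ for the spectrum of a C*-algebra $A$.

\begin{thm}\label{fell}
There is an equivalence of W*-categories
$$\Rep(\cA\cM)\cong\Rep(Q)\oplus\bigoplus_{i\in I}\Rep(A_i/J_i)\oplus\Rep(C^*(\cN)\rtimes_\theta\Z).$$
In the spectrum of $C^*(\cA\cM)$, the space $\widehat Q$ is an open subspace, the topological disjoint union of the $\widehat{A_i/J_i}$ is a closed subspace, and the spectrum of the crossed product is an open and closed subspace. A point $\tau\in\widehat{A_i/J_i}$ lies in the closure of a set $S\subseteq\widehat Q$ if and only if $\tau$ is weakly contained in $\{\Ind_i\pi:\pi\in S\}$ as a representation of $A_i$.
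\end{thm}

This determines the closure of every subset of the spectrum. In particular, the decomposition is topological exactly when each $J_i$ is a direct summand of $A_i$ (Corollary \ref{top}). For two factors and trivial $\cE$, the first statement is the theorem of \cite{GJR1}, and the rest answers the question asked there. For nontrivial $\cE$, the completed fusion algebra of $\cM$ need not be the amalgamated free product of those of the factors (Example \ref{ising}). This is why $Q$ involves all the weights in $\cE$. We prove both theorems without assuming that the tensor unit is simple, so they also cover HNN extensions and all finite graphs of categories. We do not treat the tensor product of representations.

For groups, the two summands of Theorem \ref{mainthm} correspond to the elliptic and hyperbolic elements for the action on the Bass--Serre tree (\cite{S}). Decompositions of the same shape are known for Hochschild and cyclic homology (\cite{Bu,LT}). From \cite{GJR1} we take the ideas of shrinking the weight set by rotations and of comparing lengths of words. The proofs there use that reduced words are simple, which fails under amalgamation. We replace this by a factorization of morphisms into ``ladders''.

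The paper is organized as follows. In the preliminaries we construct $\cM$ and recall annular algebras. In the third section we compute the annular algebra of $\cM$ for a convenient weight set. In the fourth section we pass to C*-algebras and prove the two theorems. We end with examples.

\section{Preliminaries}

\subsection{C*-tensor categories}

Our categories are essentially small, and we suppress associators. We write $xy$ for $x\ot y$, and $\cC(x,y)$ for the morphisms from $x$ to $y$. A \textit{multitensor category} is a semi-simple C*-tensor category in which every object $a$ has a dual $\bar a$, with solutions $R_a\in\cC(\one,\bar aa)$ and $\bar R_a\in\cC(\one,a\bar a)$ of the duality equations (\cite{LR}). It is a \textit{rigid C*-tensor category} if moreover $\one$ is simple. We denote by $\Irr(\cC)$ a set of representatives of the simple objects, chosen compatibly with the subcategories under consideration.

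A \textit{full subcategory} $\cE\subseteq\cC$ is always assumed to contain $\one$ and to be closed under isomorphisms, direct sums, subobjects, tensor products and duals. An \textit{embedding} is a fully faithful unitary tensor functor. We let $\cC^\circ$ consist of the objects with no nonzero subobject in $\cE$, so that every object splits naturally as $x=x_\cE\oplus x^\circ$. The class $\cC^\circ$ is closed under duals and, by Frobenius reciprocity, under multiplication by $\cE$ on either side.

A \textit{$\cC$-module} is a $*$-category $\cK$ with finite orthogonal direct sums and self-adjoint subobjects, together with a unitary left action of $\cC$. Module functors are $*$-functors with unitary structure maps. For $f\in\cC(a,bs)$ and $g\in\cK(sm,m')$, put $\langle f,g\rangle:=(1_b\ot g)(f\ot1_m)$. This defines a linear bijection
\begin{equation}\label{cut}
\bigoplus_{s\in\Irr(\cC)}\cC(a,bs)\ot\cK(sm,m')\longrightarrow\cK(am,bm').
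\end{equation}
To see this, identify the right side with $\cK(\bar bam,m')$ and decompose $\bar ba$ into simple objects.

\subsection{Amalgamated free product of categories}

Let $\cE\subseteq\cC_i\subseteq\cM$, $i\in I$, be full subcategories of a multitensor category. A \textit{letter of color $i$} is an object of $\cC_i^\circ$. A \textit{type} is a finite sequence $\bt=(i_1,\ldots,i_n)$ in $I$ with $i_k\ne i_{k+1}$, and its \textit{length} is $n$. For $n\geq1$, a \textit{reduced word of type $\bt$} is a product $a_1\cdots a_n$ of letters of colors $i_1,\ldots,i_n$. Let $\cM_\bt$ consist of the subobjects of finite direct sums of such words, and put $\cM_\emptyset:=\cE$.

If $x$ has type $\bs$ and $y$ has type $\bt$, we say that \textit{$xy$ is reduced} when the concatenation $\bs\bt$ is a type. In that case $xy\in\cM_{\bs\bt}$. We write $|x|$ for the length of $\bs$. Taking duals reverses types.

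\begin{defn}\label{free}
$\cM$ is a \textit{free product of the $\cC_i$ with amalgamation over $\cE$} if the $\cC_i$ generate $\cM$ and no reduced word has a nonzero subobject in $\cE$.
\end{defn}

\begin{lem}\label{types}
In such a category the following hold.
\begin{enumerate}
\item If $i\bt$ is a type, then $\cC_i\cM_\bt$ and $\cC_i\cM_{i\bt}$ lie in $\cM_\bt\oplus\cM_{i\bt}$. The same is true on the right.
\item Every simple object belongs to exactly one $\cM_\bt$.
\item If $xy$ is not reduced, then its simple subobjects have length less than $|x|+|y|$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), split the leading factor from $\cC_i$ as $c_\cE\oplus c^\circ$, and absorb $c_\cE$ into the next factor. It follows that a product of $n$ objects of the $\cC_i$ is a sum of objects with types of length at most $n$. This gives existence in (2). It also gives (3), since in a product that is not reduced the two middle letters can be merged.

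For uniqueness, let $a=a_1\cdots a_n$ and $b=b_1\cdots b_m$ have different types. We show $\cM(a,b)\cong\cM(\bar ba,\one)=0$ by induction on $\min(m,n)$. If one type is empty, this is Definition \ref{free}. If $a_1$ and $b_1$ have different colors, then $\bar ba$ is a reduced word and we are done. Otherwise write $\bar b_1a_1=e\oplus c$ with $e\in\cE$ and $c$ a letter. The summand $c$ gives a reduced word. The summand $e$ contributes $\cM(ea_2\cdots a_n,b_2\cdots b_m)$, which vanishes by induction.
\end{proof}

To construct $\cM$ we let the $\cC_i$ act on a category of reduced words. This follows van der Waerden's proof of the normal form theorem for groups, and Voiculescu's construction of reduced free products (\cite{S,Vo}). We first need induction of modules.

\begin{lem}\label{ind}
Let $\cE\subseteq\cC$ be a full subcategory, and let $\cK$ be an $\cE$-module which is a semi-simple C*-category. There is a semi-simple C* module over $\cC$ whose restriction to $\cE$ has the form $\cK\oplus\cK^\circ$, such that:
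\begin{enumerate}
\item $\cC^\circ\cK\subseteq\cK^\circ$;
\item every $\cE$-module functor $\Phi$ from $\cK$ to a $\cC$-module extends to a $\cC$-module functor on $\cK\oplus\cK^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cH$ be the C*-category of left $\cE$-module functors $\Psi:\cC\to\cK$ and bounded module natural transformations. It is a $\cC$-module under $(c\Psi)(x):=\Psi(xc)$. Since $\cC=\cE\oplus\cC^\circ$ as an $\cE$-bimodule, $\cH$ is the direct sum of two $\cE$-submodules: the functors vanishing on $\cC^\circ$, and those vanishing on $\cE$. Evaluation at $\one$ identifies the first with $\cK$. If $m$ lies in the first and $c\in\cC^\circ$, then $cm$ lies in the second, because $\cE c\subseteq\cC^\circ$.

Our module is the full subcategory of $\cH$ on the subobjects of finite sums of objects $cm$ with $c\in\cC$ and $m\in\cK$. We have just checked (1). By (1) and \eqref{cut},
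\begin{equation}\label{indhom}
\cH(cm,c'm')\cong\bigoplus_{e\in\Irr(\cE)}\cC(c,c'e)\ot\cK(em,m').
\end{equation}
This space is finite dimensional, so the module is semi-simple.

For (2), use \eqref{indhom} to define $\widetilde\Phi(cm):=c\,\Phi(m)$ and $\widetilde\Phi\langle f,g\rangle:=\langle f,\Phi(g)\rangle$, where $\Phi(em)$ is identified with $e\Phi(m)$. By decomposing $e$, we see that the formula also holds for non-simple $e\in\cE$. In any $\cC$-module, the interchange law and the duality equations give
\begin{align*}
\langle f',g'\rangle\langle f,g\rangle&=\big\langle(f'\ot1_e)f,\ g'(1_{e'}\ot g)\big\rangle,\\
\langle f,g\rangle^*&=\big\langle(f^*\ot1_{\bar e})(1_{c'}\ot\bar R_e),\ (R_e^*\ot1_m)(1_{\bar e}\ot g^*)\big\rangle,\\
h\ot\langle f,g\rangle&=\langle h\ot f,g\rangle\quad\text{for every morphism $h$ of $\cC$}.
\end{align*}
The second entries involve only the $\cE$-module structure, which $\Phi$ preserves. So $\widetilde\Phi$ is a $\cC$-module functor, and it extends to direct sums and subobjects. Taking $c=\one$ recovers the functor $\Phi$. Taking $\langle1_e,1_{em}\rangle$ recovers its module structure.
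\end{proof}

\begin{thm}\label{exist}
Let $\cE\to\cC_i$, $i\in I$, be embeddings of multitensor categories. There are a multitensor category $\cM$ and embeddings $\cC_i\to\cM$, agreeing on $\cE$ up to unitary monoidal isomorphism, for which Definition \ref{free} holds. It is unique up to equivalence, and it is the pushout of the $\cC_i$ over $\cE$. We denote it by $*_\cE\,\cC_i$.
\end{thm}

In particular, $*_\cE\,\cC_i$ is a rigid C*-tensor category whenever the $\cC_i$ are.

\begin{proof}
Let $\cG$ be the strict monoidal $*$-category with the following presentation. Its objects are the words in objects of $\cE$ and of the $\cC_i$. Its morphisms are generated by the morphisms of these categories and by structural unitaries. The relations say that $\cE\to\cG$ and $\cC_i\to\cG$ are unitary tensor functors, and that the first is unitarily monoidally isomorphic to the restriction of each of the others. Let $\cM$ be the completion of $\cG$ under direct sums and self-adjoint subobjects. It is the pushout by construction, but we do not yet know that it is C*, or even nonzero.

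Define $\cE$-modules indexed by types, by setting $\cF_\emptyset:=\cE$ and $\cF_{i\bt}:=(\cF_\bt)^\circ$, where Lemma \ref{ind} is applied to $\cE\subseteq\cC_i$. Let $\cF:=\bigoplus_\bt\cF_\bt$ and $\Omega:=\one\in\cF_\emptyset$. For each $i$ we have
$$\cF=\bigoplus_{\bt\text{ not starting with }i}(\cF_\bt\oplus\cF_{i\bt}).$$
So the action of $\cE$ on $\cF$ extends to an action of every $\cC_i$, and therefore $\cM$ acts on $\cF$.

Next we define an $\cE$-module functor $\Phi:\cF\to\cM$. On $\cF_\emptyset$ it is the canonical functor. On $\cF_{i\bt}$ it is the restriction of the $\cC_i$-module extension of $\Phi|_{\cF_\bt}$. By the decomposition above, the $\cE$-module structure of $\Phi$ extends to a $\cC_i$-module structure for every $i$. Composing these structure maps gives unitaries $\Phi(wm)\to w\Phi(m)$ for all words $w$, natural in $m\in\cF$. The module functor axioms say that they are natural in $w$ with respect to every generator of $\cG$ tensored with identities. Hence they are natural with respect to all morphisms of $\cG$. Taking $m=\Omega$, we see that $x\mapsto\Phi(x\Omega)$ is isomorphic to the identity functor of $\cM$.

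Thus $x\mapsto x\Omega$ is a faithful $*$-functor from $\cM$ to the semi-simple C*-category $\cF$. It follows that $\cM$ is a C*-category with finite dimensional morphism spaces, and so is semi-simple. Words have duals, and duals pass to direct sums and subobjects (\cite{LR}). For $x,y\in\cC_i$, the composite $\cC_i(x,y)\to\cM(x,y)\to\cF(x\Omega,y\Omega)$ is bijective by \eqref{indhom}, so $\cC_i\to\cM$ is an embedding. If $w$ is a reduced word of type $\bt$, then $w\Omega\in\cF_\bt$ by Lemma \ref{ind}(1). Hence $\cM(e,w)=0$ for all $e\in\cE$.

Finally, suppose that $\cM'$ also satisfies Definition \ref{free}, and consider the canonical functor $\cM\to\cM'$. It is bijective on $\cM(\one,x)$ when $x\in\cE$ or $x$ is a reduced word, and hence for all $x$ by Lemma \ref{types}. By Frobenius reciprocity it is fully faithful. It is essentially surjective because the $\cC_i$ generate $\cM'$.
\end{proof}

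\begin{rem}
Fullness cannot be dropped. Let $\cE$ be the category of finite dimensional Hilbert spaces graded by $\Z/2\times\Z/2$. Take two unitary fiber functors on $\cE$ which differ by a non-symmetric 2-cocycle $\omega$. If they became monoidally isomorphic in $\cM$, the commutative algebra $\cM(\one,\one)$ would contain invertible elements with $\eta_g\eta_h=\omega(g,h)\eta_{gh}$. This forces $\cM=0$.
\end{rem}

\subsection{Annular representations}

We use the annular category of \cite{GJ}, in a form that allows non-simple labels. For a multitensor category $\cM$ and objects $x,y\in\cM$, the space $\cA\cM(x,y)$ is spanned by symbols $[a,f]$ with $a\in\cM$ and $f\in\cM(ax,ya)$. These are linear in $f$ and subject to
\begin{equation}\label{slide}
[a,(1_y\ot h)g]=[b,g(h\ot1_x)]\qquad\text{for }g\in\cM(ax,yb),\ h\in\cM(b,a).
\end{equation}
We call $a$ the \textit{label}, and $x,y$ the \textit{weights}. Decomposing labels into simple objects identifies $\cA\cM(x,y)$ with $\bigoplus_{a\in\Irr(\cM)}\cM(ax,ya)$. Composition and involution are given by
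\begin{gather*}
[b,g]\cdot[a,f]:=[ba,(g\ot1_a)(1_b\ot f)],\\
[a,f]^\#:=[\bar a,(R_a^*\ot1_{x\bar a})(1_{\bar a}\ot f^*\ot1_{\bar a})(1_{\bar ay}\ot\bar R_a)].
\end{gather*}
The map $f\mapsto[\one,f]$ is a $*$-functor from $\cM$, which we omit from the notation.

The \textit{rotation} $\rho_{u,v}:=[v,1_{vuv}]\in\cA\cM(uv,vu)$ is unitary, by \eqref{slide} and the duality equations. The same equations give
\begin{equation}\label{gen}
[a,f]=(1_y\ot\bar R_a^*)\cdot(f\ot1_{\bar a})\cdot\rho_{x\bar a,a}\cdot(1_x\ot R_a).
\end{equation}
The next identity will be used for both summands of the main theorem.

\begin{lem}\label{rot}
For $g\in\cM(au,u'b)$ and $h\in\cM(bv,v'a)$, we have
$$\rho_{u',v'}\cdot[a,(1_{u'}\ot h)(g\ot1_v)]=[b,(1_{v'}\ot g)(h\ot1_u)]\cdot\rho_{u,v}.$$
\end{lem}

\begin{proof}
Put $G:=1_{v'}\ot g\ot1_v$. The left side is $[v'a,(1_{v'u'}\ot h)G]$ and the right side is $[bv,G(h\ot1_{uv})]$. These are equal by \eqref{slide}.
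\end{proof}

A \textit{weight set} $\Lambda$ is an indexed family of objects, and its \textit{annular algebra} is the $*$-algebra $\cA\Lambda:=\bigoplus_{x,y\in\Lambda}\cA\cM(x,y)$. We write $p_x$ for the identity of $x$. The tube algebra is the case $\Lambda=\Irr(\cM)$, and is also denoted by $\cA\cM$. Representations are non-degenerate $*$-representations by bounded operators, and $C^*(\,\cdot\,)$ denotes the enveloping C*-algebra.

We say that $\Lambda$ \textit{covers} an object $x$ if $1_x=\sum_kv_k\cdot v_k^\#$ for finitely many $v_k\in\cA\cM(x_k,x)$ with $x_k\in\Lambda$. This property passes to direct sums, subobjects and rotations of $x$. We call $\Lambda$ \textit{generating} if it covers every object, as $\Irr(\cM)$ does. The following is a variant of \cite[Proposition 3.5]{GJ}; see also \cite{NY}.

\begin{lem}\label{morita}
If $\Lambda$ is generating, then $C^*(\cA\Lambda)$ exists and is strongly Morita equivalent to $C^*(\cA\cM)$.
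\end{lem}

\begin{proof}
Let $(\pi,H)$ be a representation of $\cA\Lambda$. For each object $x$ choose $v_k$ as above, and let $H_x$ be the range of the projection $(\pi(v_k^\#\cdot v_l))_{k,l}$ on $\bigoplus_k\pi(p_{x_k})H$. If $v'_k$ are the elements chosen for $y$, let $\phi\in\cA\cM(x,y)$ act by the matrix $(\pi(v_k'^{\#}\cdot\phi\cdot v_l))_{k,l}$. This extends $\pi$, up to unitary equivalence, to a $*$-functor on the whole annular category.

By \eqref{gen}, the norm of $\pi[a,f]$ is then bounded independently of $\pi$, so $C^*(\cA\Lambda)$ exists. For any weight set $\Lambda'$, the extension also shows that $C^*(\cA\Lambda)$ embeds as a corner in $C^*(\cA(\Lambda\sqcup\Lambda'))$. This corner is full because $\Lambda$ covers $\Lambda'$. So $C^*(\cA\Lambda)$ and $C^*(\cA\cM)$ are both full corners of $C^*(\cA(\Lambda\sqcup\Irr(\cM)))$.
\end{proof}

\section{Annular algebra of amalgamated free product of categories}

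From now on $\cM=*_\cE\,\cC_i$, where the $\cC_i$ are multitensor categories. We start with the description of morphisms between reduced words. Given $f_k\in\cM(e_{k-1}a_k,b_ke_k)$ for $1\le k\le n$, the \textit{ladder} with \textit{rungs} $e_1,\ldots,e_{n-1}$ is
$$\langle f_1,\ldots,f_n\rangle:=(1_{b_1\cdots b_{n-1}}\ot f_n)\cdots(1_{b_1}\ot f_2\ot1_{a_3\cdots a_n})(f_1\ot1_{a_2\cdots a_n}).$$
It is a morphism from $e_0a_1\cdots a_n$ to $b_1\cdots b_ne_n$.

\begin{lem}\label{ladder}
Let $a=a_1\cdots a_n$ and $b=b_1\cdots b_n$ be reduced words of type $\bt=(i_1,\ldots,i_n)$, and let $e_0,e_n$ be simple objects of length at most $1$. Then $\cM(e_0a,be_n)=0$ unless $e_0\in\cC_{i_1}$ and $e_n\in\cC_{i_n}$. In that case, forming ladders gives a bijection
$$\bigoplus_{e_1,\ldots,e_{n-1}\in\Irr(\cE)}\ \bigotimes_{k=1}^n\cC_{i_k}(e_{k-1}a_k,b_ke_k)\longrightarrow\cM(e_0a,be_n).$$
\end{lem}

\begin{proof}
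If $e_0\notin\cC_{i_1}$, then $e_0a$ has a type of length $n+1$ which does not start with $i_1$. By Lemma \ref{types}(1), every simple subobject of $be_n$ of length $n+1$ starts with $i_1$. So the space is zero. The argument for $e_n$ is symmetric.

We prove the second statement by induction, the case $n=1$ being fullness of $\cC_{i_1}$. For $n\ge2$, \eqref{cut} identifies $\cM(e_0a,be_n)$ with
$$\bigoplus_{s\in\Irr(\cM)}\cM(e_0a_1,b_1s)\ot\cM(sa_2\cdots a_n,\,b_2\cdots b_ne_n).$$
The first factor vanishes unless $s$ is a subobject of $\bar b_1e_0a_1\in\cC_{i_1}$. By the first statement, the second factor then vanishes unless $s\in\cC_{i_2}$. So only $s\in\Irr(\cE)$ contribute, and the induction hypothesis applies.
\end{proof}

By additivity, the bijection also holds for non-simple $e_0\in\cC_{i_1}$ and $e_n\in\cC_{i_n}$.

Our weight set is $\Lambda:=\Lambda_1\sqcup\W$, where $\Lambda_1:=\bigcup_i\Irr(\cC_i)$ and $\W$ is as in the introduction. The words in $\W$ need not be simple, and different words may be isomorphic.

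\begin{lem}\label{weights}
The weight set $\Lambda$ is generating.
\end{lem}

\begin{proof}
We show by induction on $n$ that $\Lambda$ covers all objects of length $n$. This is clear for $n\le1$. For $n\geq 2$ it suffices to treat a reduced word $a_1\cdots a_n$ in simple letters. If $a_1$ and $a_n$ have different colors, the word is in $\W$. Otherwise its rotation $a_na_1\cdots a_{n-1}$ is a sum of objects of smaller length, by Lemma \ref{types}(3).
\end{proof}

\subsection{Words of length at least $2$}

\begin{lem}\label{dich}
Let $w,w'\in\W$ and $a\in\Irr(\cM)$.
\begin{enumerate}
\item For $x\in\Lambda_1$ we have $\cM(ax,w'a)=0$. Hence $\cA\Lambda=\cA\Lambda_1\oplus\cA\W$.
\item If $\cM(aw,w'a)\ne0$, then $aw$ is reduced if and only if $w'a$ is reduced. If neither is, then $\bar aw'$ and $w\bar a$ are both reduced.
\end{enumerate}
\end{lem}

\begin{proof}
The first and last colors of $w'$ differ, and the first color of $a$ is the last color of $\bar a$. So at least one of $w'a$ and $\bar aw'$ is reduced. Likewise, at least one of $aw$ and $w\bar a$ is reduced. For any $x$, Frobenius reciprocity gives
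\begin{equation}\label{frob}
\cM(ax,w'a)\cong\cM(x\bar a,\bar aw').
\end{equation}

(1) One of the two targets in \eqref{frob} has a type of length at least $|a|+2$. The simple subobjects of both sources have length at most $|a|+1$.

(2) Suppose that $w'a$ is reduced and $aw$ is not. Then $|w'|<|w|$ by Lemma \ref{types}(3). But $w\bar a$ is reduced, so \eqref{frob} gives $|w|\le|w'|$, a contradiction. The converse is symmetric. The last assertion follows from the first paragraph.
\end{proof}

Consider the $*$-subalgebra of $\cA\W$ spanned by the symbols with label in $\cE$. For $e\in\cE$, the space $\cM(ew,w'e)$ vanishes unless $w$ and $w'$ have the same type. So by Lemma \ref{ladder}, the map
$$f_1\ot\cdots\ot f_n\longmapsto[e_0,\langle f_1,\ldots,f_n\rangle]$$
identifies the space $\cN$ of \eqref{neck} with this subalgebra. We also allow non-simple $e_k\in\cE$ in such tensors. They are reduced to the form \eqref{neck} by inserting a decomposition of each $1_{e_k}$ between the two factors in which $e_k$ occurs. For $f_k:e_{k-1}a_k\to b_ke_k$ and $g_k:d_{k-1}b_k\to c_kd_k$, the interchange law and the duality equations give
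\begin{equation}\label{neckops}
\begin{split}
\Big(\bigotimes_kg_k\Big)\cdot\Big(\bigotimes_kf_k\Big)&=\bigotimes_k\,(g_k\ot1_{e_k})(1_{d_{k-1}}\ot f_k),\\
\Big(\bigotimes_kf_k\Big)^\#&=\bigotimes_k\,(R^*_{e_{k-1}}\ot1)(1_{\bar e_{k-1}}\ot f_k^*\ot1_{\bar e_k})(1\ot\bar R_{e_k}).
\end{split}
\end{equation}
Products with non-matching words are zero. These formulas are invariant under cyclic permutation. Hence $\theta(f_1\ot\cdots\ot f_n):=f_n\ot f_1\ot\cdots\ot f_{n-1}$ defines a $*$-automorphism of $\cN$.

\begin{prop}\label{hyp}
$\cA\W$ is $*$-isomorphic to the algebraic crossed product of $\cN$ by $\theta$.
\end{prop}

\begin{proof}
For $w=a_1\ldots a_n\in\W$, put $\theta w:=a_na_1\ldots a_{n-1}$ and $\rho_w:=\rho_{a_1\cdots a_{n-1},a_n}\in\cA\cM(w,\theta w)$. Since $\theta$ permutes $\W$, the sum $U:=\sum_w\rho_w$ is a unitary multiplier of $\cA\W$. Lemma \ref{rot} with $g=\langle f_1,\ldots,f_{n-1}\rangle$ and $h=f_n$ shows that $U\nu U^{-1}=\theta(\nu)$ for $\nu\in\cN$. It remains to prove that $\cA\W=\bigoplus_{k\in\Z}\cN U^k$.

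We first show that the sum is direct. Fix $w$, and let $k>0$. The label of $U^kp_w$ consists of the last $k$ letters of $\cdots www$, so it ends in the color of $a_n$. The label of $U^{-k}p_w$ is the dual of the first $k$ letters of $www\cdots$, so it ends in the color of $a_1$. Both are reduced words of length $k$, and these two colors differ. Multiplication by $\cN$ does not change the type of a label. Hence the spaces $\cN U^kp_w$, $k\in\Z$, have labels of pairwise distinct types.

Next we show that the $*$-subalgebra $\sum_k\cN U^k$ contains every nonzero $[a,f]\in\cA\cM(w,w')$ with $a$ simple. We use induction on $|a|$, the case $|a|=0$ being the description of $\cN$ above. Let $|a|\ge1$. By Lemma \ref{dich}(2), after passing to the adjoint if necessary, we may assume that $aw$ and $w'a$ are both reduced. They then have the same type, so $a$ ends in the color of the last letter $a_n$ of $w$.

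The element $[a,f]\cdot\rho_w^\#\in\cA\cM(\theta w,w')$ has label $a\bar a_n$. By Lemma \ref{types}(1), a simple subobject $s$ of $a\bar a_n$ either has length $|a|-1$ or has the same type as $a$. In the second case $w's$ is reduced and $s(\theta w)$ is not, so $s$ contributes nothing by Lemma \ref{dich}(2). By induction $[a,f]\cdot\rho_w^\#$ lies in $\sum_k\cN U^k$, and hence so does $[a,f]$.
\end{proof}

\subsection{Words of length at most $1$}

Let $\cP$ be the universal $*$-algebra generated by $*$-homomorphisms $\iota_i:\cA\cC_i\to\cP$ which agree on $\cA\cE$, subject to $p_xp_y=0$ for distinct $x,y\in\Lambda_1$. The inclusions $\cA\cC_i\subseteq\cA\Lambda_1$ define a $*$-homomorphism $\gamma:\cP\to\cA\Lambda_1$. We will construct its inverse.

Fix a decomposition of each object into simple objects. A morphism of the annular category of $\cC_i$ is then a matrix over the tube algebra, and we apply $\iota_i$ to it entrywise. This respects composition, and on the annular category of $\cE$ it is independent of $i$. We drop the subscript of $\iota$ when the color is clear.

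Here we need the adjoints of ladders. For $g_k\in\cC_{i_k}(a_ke_k,e_{k-1}b_k)$, put
$$\{g_1,\ldots,g_n\}:=\langle g_1^*,\ldots,g_n^*\rangle^*\in\cM(a_1\cdots a_ne_n,\,e_0b_1\cdots b_n).$$
When $b_k=a_k$ for all $k$, the definition of composition gives
\begin{equation}\label{prod}
[a_1\cdots a_n,\{g_1,\ldots,g_n\}]=[a_1,g_1]\cdots[a_n,g_n].
\end{equation}
Let $x,y\in\Lambda_1$, and let $a=a_1\cdots a_n$ be a reduced word. By Lemma \ref{ladder} with $e_0=y$ and $e_n=x$, there is a unique linear map $L_a:\cM(ax,ya)\to\cP$ such that
\begin{equation}\label{defL}
L_a\{g_1,\ldots,g_n\}=\iota[a_1,g_1]\cdots\iota[a_n,g_n]
\end{equation}
whenever the rungs are in $\Irr(\cE)$. Decomposing the rungs shows that \eqref{defL} holds for arbitrary rungs in $\cE$, the right side being a product of matrices.

\begin{lem}\label{dinat}
Let $a$ and $b$ be reduced words of the same type, let $g\in\cM(ax,yb)$, and let $h\in\cM(b,a)$. Then $L_a((1_y\ot h)g)=L_b(g(h\ot1_x))$.
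\end{lem}

\begin{proof}
By Lemma \ref{ladder} we may assume that $g=\{g_1,\ldots,g_n\}$ and $h=\{h_1,\ldots,h_n\}$, with
$$g_k\in\cC_{i_k}(a_ke_k,e_{k-1}b_k),\qquad h_k\in\cC_{i_k}(b_kd_k,d_{k-1}a_k).$$
Here $e_0=y$, $e_n=x$, $d_0=d_n=\one$, and the other $e_k$ and $d_k$ lie in $\cE$. Put
$$f_k:=(1_{e_{k-1}}\ot h_k)(g_k\ot1_{d_k}),\qquad f_k':=(1_{d_{k-1}}\ot g_k)(h_k\ot1_{e_k}).$$
By the interchange law, $(1_y\ot h)g=\{f_1,\ldots,f_n\}$ with rungs $e_kd_k$, and $g(h\ot1_x)=\{f'_1,\ldots,f'_n\}$ with rungs $d_ke_k$. Write $\rho_k:=\rho_{e_k,d_k}$. Lemma \ref{rot}, applied in $\cC_{i_k}$, gives
$$\iota_{i_k}[a_k,f_k]=\iota_{i_k}(\rho_{k-1})^\#\cdot\iota_{i_k}[b_k,f_k']\cdot\iota_{i_k}(\rho_k).$$
For $0<k<n$, the unitary $\rho_k$ belongs to the annular category of $\cE$, so $\iota_{i_k}(\rho_k)=\iota_{i_{k+1}}(\rho_k)$. Also $\rho_0$ and $\rho_n$ are identities. So the rotations cancel when we multiply these $n$ equations, and \eqref{defL} gives the result.
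\end{proof}

\begin{prop}\label{ell}
The map $\gamma:\cP\to\cA\Lambda_1$ is a $*$-isomorphism.
\end{prop}

\begin{proof}
We define a linear map $L:\cA\Lambda_1\to\cP$ on the symbols $[s,f]\in\cA\cM(x,y)$ with $s\in\Irr(\cM)$. If $s\in\cE$ and $f\neq0$, then $x$ and $y$ have the same type. So $[s,f]$ lies either in $\cA\cE$ or in exactly one $\cA\cC_i$, and we set $L[s,f]:=\iota[s,f]$. If $s\notin\cE$, we choose an isometry $v$ from $s$ into a reduced word $b$ and set
$$L[s,f]:=L_b\big((1_y\ot v)f(v^*\ot1_x)\big).$$
By \eqref{slide} and \eqref{prod}, $\gamma L$ is the identity. It therefore suffices to prove that $L$ is surjective.

Let $a$ be a reduced word and $f\in\cM(ax,ya)$. Write $1_a=\sum_juu^*$ in the form $\sum_ju_ju_j^*$, with isometries $u_j:s_j\to a$ and $s_j\in\Irr(\cM)$. Let $v_j:s_j\to b^{(j)}$ be the chosen isometries. By Lemma \ref{dinat},
$$L[a,f]=\sum_jL_{b^{(j)}}\big((1_y\ot v_ju_j^*)f(u_jv_j^*\ot1_x)\big)=\sum_jL_a\big((1_y\ot u_ju_j^*)f\big)=L_a(f).$$
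So the range of $L$ contains all products as in \eqref{defL}, and it contains every $\iota_i(\cA\cC_i)$.

Now $\cP$ is spanned by products $\iota(\phi_1)\cdots\iota(\phi_n)$, where $\phi_k\in\cA\cC_{i_k}(x_k,x_{k-1})$ is a symbol with simple label and simple weights. Let $n\ge2$. If $i_k=i_{k+1}$ for some $k$, we can shorten the product. Otherwise $x_1,\ldots,x_{n-1}$ lie in $\cE$, so each $\phi_k$ has a weight in $\cE$. If the label of some nonzero $\phi_k$ is in $\cE$, then its other weight is in $\cE$ as well. Then $\phi_k\in\cA\cE$ can be absorbed into a neighbor, which again shortens the product. The remaining products are those in \eqref{defL}. Hence $L$ is surjective.
\end{proof}

\section{Annular representations of amalgamated free product of categories}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Lemmas \ref{morita}, \ref{weights} and \ref{dich}(1), $C^*(\cA\cM)$ is strongly Morita equivalent to $C^*(\cA\Lambda_1)\oplus C^*(\cA\W)$. By Proposition \ref{ell}, the first summand has the universal property that defines $P$.

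By Proposition \ref{hyp}, the representations of $\cA\W$ are the covariant representations of $(\cN,\theta)$. Every element of $\cN$ has a finite $\theta$-orbit. So for any representation $\pi$ of $\cN$, the sum $\bigoplus_{k\in\Z}\pi\circ\theta^k$ acts by bounded operators, and the shift makes it covariant. Therefore $\|\pi(\nu)\|\le\|\nu\|_{C^*(\cA\W)}$ for all $\nu\in\cN$. Thus $C^*(\cN)$ exists, and $C^*(\cA\W)\cong C^*(\cN)\rtimes_\theta\Z$.
\end{proof}

We turn to the structure of $P$. We use the following standard facts (\cite{RW}). A strong Morita equivalence induces an equivalence of representation categories and a homeomorphism of spectra. A closed ideal $J$ of a C*-algebra $A$ gives $\Rep(A)\cong\Rep(J)\oplus\Rep(A/J)$, with $\widehat J$ an open subspace of $\widehat A$ and $\widehat{A/J}$ its closed complement.

Let $J$ be the closed span of $PpP$. It is strongly Morita equivalent to $pPp$. Note that in $P$ we have
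\begin{equation}\label{throughp}
\phi\psi=\phi p\psi\qquad\text{for }\phi\in A_i,\ \psi\in A_j,\ i\ne j.
\end{equation}

Let $(\pi,K)$ be a representation of $Q$. The space of $\Ind_i\pi$ is $A_ip\ot_{pA_ip}K=K\oplus K_i$, where $K$ is the range of $p$. Let $A_i$ act on $K\oplus\bigoplus_jK_j$ by $\Ind_i\pi$ on $K\oplus K_i$, and by zero on the other summands. These actions agree on $B$, and the projections $p_x$ have mutually orthogonal ranges. So they define a representation $\widetilde\pi$ of $P$, which is generated by $K$.

\begin{lem}\label{corner}
We have $pPp\cong Q$ and $P/J\cong\bigoplus_iA_i/J_i$. Under the first isomorphism, $\widetilde\pi$ is the representation of $P$ induced from $\pi$.
\end{lem}

\begin{proof}
The canonical map $Q\to pPp$ is surjective by \eqref{throughp}. Every representation $\pi$ of $Q$ factors through it, as the compression of $\widetilde\pi$ to $K$. So the map is injective. Since $K$ generates $\widetilde\pi$, this is the induced representation. Finally, $P/J$ is the universal C*-algebra generated by mutually orthogonal copies of the $A_i/J_i$.
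\end{proof}

\begin{proof}[Proof of Theorem \ref{fell}]
By Theorem \ref{mainthm} and Lemma \ref{corner}, only the last statement remains. Let $\pi$ be the direct sum of the members of $S$, and let $\widetilde\tau$ be the composite of $\tau$ with the quotient map $P\to A_i/J_i$. We must show that $\ker\widetilde\pi\subseteq\ker\widetilde\tau$ if and only if $\ker\Ind_i\pi\subseteq\ker\tau$. The forward implication follows by restricting to $A_i$.

Conversely, assume that $\|\tau(a)\|\le\|\widetilde\pi(a)\|$ for all $a\in A_i$. Let $q$ be the multiplier of $P$ given by the sum of the $p_x$ over $x\in\Irr(\cC_i)\setminus\Irr(\cE)$. Then $\widetilde\tau(q)=1$, and $qA_j=0$ for $j\ne i$. By \eqref{throughp}, $qP$ lies in the closed span of $A_i$ and $J_iP$.

Let $z\in\ker\widetilde\pi$ and $\varepsilon>0$. Choose $a\in A_i$ and $b\in\operatorname{span}J_iP$ with $\|qz-a-b\|<\varepsilon$. Since $\widetilde\tau(b)=0$, we have $\|\widetilde\tau(z)\|\le\|\tau(a)\|+\varepsilon$. Let $(u_\lambda)$ be an approximate unit of $J_i$. Using $\tau(u_\lambda)=0$ and $\widetilde\pi(qz)=0$, we get
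$$\|\tau(a)\|=\|\tau((1-u_\lambda)a)\|\le\|\widetilde\pi((1-u_\lambda)a)\|\le\|(1-u_\lambda)b\|+\varepsilon.$$
The right side tends to $\varepsilon$. Hence $\|\widetilde\tau(z)\|\le2\varepsilon$, and so $\widetilde\tau(z)=0$.
\end{proof}

To decide when the decomposition is topological, we need to know that the amalgamation over $B$ causes no collapse. For the rest of this section the tensor unit is simple. Annular algebras then have a faithful positive trace $\tr$, which vanishes on all simple labels other than $\one$ (\cite{GJ,NY}).

\begin{lem}\label{inj}
For a full subcategory $\cE\subseteq\cC$, the map $C^*(\cA\cE)\to C^*(\cA\cC)$ is injective.
\end{lem}

\begin{proof}
Let $E$ be the map on the annular category of $\cC$ which discards the simple labels outside $\cE$. It preserves $\#$ and $\tr$, and it is a bimodule map over the symbols with label in $\cE$. We claim that for $x\in\cE$ and $z\in\cA\cC(x,y)$, we have $E(z^\#\cdot z)=\nu^\#\cdot\nu$ for some morphism $\nu$ of the annular category of $\cE$.

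Taking a direct sum of labels, write $z=[a,f]$, and put $X:=\bar aya$. Then $z=u\cdot g$, where
$$u:=[a,\bar R_a^*\ot1_{ya}]\in\cA\cC(X,y),\qquad g:=(1_{\bar a}\ot f)(R_a\ot1_x)\in\cC(x,X).$$
Contraction with $\bar R_a^*$ makes $\bar aa$ an algebra and $X$ a bimodule over it. The object $D:=(\bar aa)_\cE$ is a subalgebra, since $DD\in\cE$. Let $m_n:D^n\to D$ be its iterated multiplication, and let $l:DX\to X$ and $r:XD\to X$ be the actions. We have $u^\#=[\bar a,1_{\bar ay}\ot\bar R_a]$, and so $\kappa:=E(u^\#\cdot u)=[D,r^*l]$. Since $r^*$ commutes with the left action, \eqref{slide} gives
$$\kappa^n=[D^n,(1_X\ot m_n^*)\,r^*l\,(m_n\ot1_X)]=[D,r^*l\,(m_nm_n^*\ot1_X)]\qquad(n\ge1).$$
Thus $\C[\kappa]$ is a finite dimensional $*$-algebra with a faithful positive trace, that is, a C*-algebra. For $c\in\C[\kappa]$ we have $\tr(c^\#\kappa c)=\tr(c^\#u^\#uc)\ge0$, so $\kappa$ is positive in $\C[\kappa]$. The element $\nu:=\kappa^{1/2}\cdot g$ has its source and its labels in $\cE$, so it lies in $\cA\cE(x,X_\cE)$. It satisfies $\nu^\#\cdot\nu=E(z^\#\cdot z)$, which proves the claim.

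Now let $(\pi,H)$ be a representation of $\cA\cE$. For $y\in\cC$, equip $\bigoplus_{e\in\Irr(\cE)}\cA\cC(e,y)\ot\pi(p_e)H$ with the form
$$\langle z\ot\xi,z'\ot\xi'\rangle:=\langle\pi(E(z'^{\#}\cdot z))\xi,\xi'\rangle.$$
It is positive by the claim, applied with $x$ a finite direct sum of simple objects. Morphisms of $\cC$ and rotations act boundedly on these spaces by left multiplication. By \eqref{gen} we obtain a representation of $\cA\cC$, and its restriction to $\cA\cE$ contains $\pi$.
\end{proof}

\begin{cor}\label{top}
The closure of $\widehat Q$ meets $\widehat{A_i/J_i}$ exactly in the boundary of $\widehat{J_i}$ in $\widehat{A_i}$. Hence the decomposition in Theorem \ref{fell} is topological if and only if each $J_i$ is a direct summand of $A_i$.
\end{cor}

\begin{proof}
Two C*-algebras embed in their full free product over a common C*-subalgebra (\cite{Bl}). The same follows for any family, by iteration and inductive limits. By Lemma \ref{inj}, therefore, $pA_ip\to Q$ is injective. Let $\pi$ be the direct sum of all points of $\widehat Q$. Then
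$$\ker\Ind_i\pi=\{a\in A_i:pA_iaA_ip=0\}$$
is the annihilator of $J_i$. This ideal is the intersection of the kernels of the points of $\widehat{J_i}$, so Theorem \ref{fell} gives the first statement. For the second, $\widehat{J_i}$ is closed exactly when $J_i$ is a direct summand.
\end{proof}

\section{Examples}

We first compare with the known case.

\begin{ex}{\textbf{Free products}.}
Let $\cE=\Hilb_{f.d.}$. Then $B=\C$, and $pA_ip$ is the completion $C^*_u(\cC_i)$ of the fusion algebra with respect to admissible representations (\cite{GJ}). The algebra $\cN$ consists of the finitely supported functions on $\W$, and an orbit of $\theta$ of size $m$ contributes $M_m(C(\T))$ to the crossed product. Writing $\W_0$ for the set of orbits, we obtain
$$\Rep(\cA(*_i\,\cC_i))\cong\Rep(*_i\,C^*_u(\cC_i))\oplus\bigoplus_i\Rep(A_i/J_i)\oplus\Rep(\Z)^{\oplus\W_0}.$$
For two factors this is \cite[Theorem 1.1]{GJR1}. Theorem \ref{fell} and Corollary \ref{top} now supply its topology.
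\end{ex}

\begin{ex}{\textbf{Amalgamation over a fusion category}.}\label{ising}
Suppose that $\Irr(\cE)$ is finite. A word in $\W$ is then connected in \eqref{neck} to only finitely many others, and the connecting spaces are finite dimensional. So $C^*(\cN)$ is a $c_0$-direct sum of matrix algebras, which $\theta$ permutes with finite orbits. An orbit of $m$ copies of $M_d(\C)$ contributes $M_{md}(C(\T))$. The last component in Theorem \ref{fell} is thus again a direct sum of copies of $\Rep(\Z)$, one for each $\theta$-orbit of irreducible representations of $\cN$.

The weight $\one$ corner, however, behaves differently from the free case. Let $\cC_1$ and $\cC_2$ be Ising categories with simple objects $\one,\psi,\sigma_i$, amalgamated over the subcategory generated by $\psi$. By Lemma \ref{ladder}, $\cM(\sigma_1\sigma_2,\sigma_1\sigma_2)$ has dimension $2$. So $\sigma_1\sigma_2=g\oplus g'$ with $g,g'$ simple and non-isomorphic. The two fusion algebras generate the span of $[\one]$, $[\psi]$ and the alternating words in $[\sigma_1],[\sigma_2]$. The element $[g]-[g']$ is orthogonal to this span with respect to $\tr$. Hence the canonical map
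$$C^*_u(\cC_1)*_{C^*_u(\cE)}C^*_u(\cC_2)\longrightarrow C^*_u(\cC_1*_\cE\cC_2)$$
is not surjective.
\end{ex}

\begin{ex}{\textbf{Graphs of categories and HNN extensions}.}
Let $\Gamma$ be a finite connected graph with at least one edge, where loops and multiple edges are allowed. Attach rigid C*-tensor categories $\cC_v$ to the vertices and $\cE_\epsilon$ to the edges. For each half-edge $h$, with edge $\epsilon(h)$ and vertex $v(h)$, fix an embedding $\cE_{\epsilon(h)}\to\cC_{v(h)}$. Let $H_v$ be the set of half-edges at $v$. For a finite set $S$, write $M_S(\cC)$ for the multitensor category of $S\times S$ matrices over $\cC$. Put
$$\cE:=\bigoplus_h\cE_{\epsilon(h)},\qquad\cC_+:=\bigoplus_vM_{H_v}(\cC_v),\qquad\cC_-:=\bigoplus_\epsilon M_2(\cE_\epsilon),$$
where the rows of $M_2(\cE_\epsilon)$ are indexed by the two halves of $\epsilon$. Then $\cE$ embeds diagonally in $\cC_\pm$, and $\cM:=\cC_+*_\cE\cC_-$ has unit $\bigoplus_h\one_h$.

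Fix a half-edge $o$, and define the \textit{fundamental category} to be the rigid C*-tensor category $\Pi:=\one_o\cM\one_o$. For a single loop this defines the HNN extension. The device is the one used by Ueda \cite{U} to realize HNN extensions of operator algebras as corners of amalgamated free products.

\begin{cor}
The algebra $C^*(\cA\Pi)$ is strongly Morita equivalent to $P\oplus(C^*(\cN)\rtimes_\theta\Z)$, formed from $\cE\subseteq\cC_\pm$. Moreover, $\Rep(P)$ is equivalent to the category of families $\pi_v\in\Rep(\cA\cC_v)$ equipped, for each edge $\epsilon$, with a unitary equivalence between the restrictions to $\cA\cE_\epsilon$ of the representations at its two ends.
\end{cor}

\begin{proof}
Objects of $\one_h\cM\one_{h'}$ with $h\ne h'$ are zero in the annular category. Since $\Gamma$ is connected, for each $h$ a product of matrix units gives an object $g\in\one_o\cM\one_h$ with $\bar gg\cong\one_h$. Any $x\in\one_h\cM\one_h$ is isomorphic to $x\bar gg$, which rotates to $gx\bar g\in\Pi$. So $\Irr(\Pi)$ is a generating weight set for $\cM$, and its annular algebra is $\cA\Pi$. The first statement now follows from Lemma \ref{morita} and Theorem \ref{mainthm}.

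By the same argument, restriction to any diagonal corner is an equivalence $\Rep(\cA M_S(\cC))\to\Rep(\cA\cC)$. Rotation by the matrix units identifies these equivalences with each other. A representation of $P$ therefore amounts to representations $\pi_v$ of $\cA\cC_v$ and $\tau_\epsilon$ of $\cA\cE_\epsilon$, together with a unitary equivalence from $\tau_{\epsilon(h)}$ to the restriction of $\pi_{v(h)}$ for each $h$. Eliminating the $\tau_\epsilon$ gives the second statement.
\end{proof}
\end{ex}

\begin{thebibliography}{GJR2}

\bibitem[BJ]{BJ} D. Bisch and V. Jones, \textit{Algebras associated to intermediate subfactors}, Invent. Math. 128 (1997), 89--157.

\bibitem[Bl]{Bl} B. Blackadar, \textit{Weak expectations and nuclear C*-algebras}, Indiana Univ. Math. J. 27 (1978), 1021--1026.

\bibitem[Bu]{Bu} D. Burghelea, \textit{The cyclic homology of the group rings}, Comment. Math. Helv. 60 (1985), 354--365.

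\bibitem[FF]{FF} P. Fima and A. Freslon, \textit{Graphs of quantum groups and K-amenability}, arXiv:1307.5609.

\bibitem[GJ]{GJ} S. K. Ghosh and C. Jones, \textit{Annular representation theory for rigid C*-tensor categories}, arXiv:1502.06543.

\bibitem[GJR1]{GJR1} S. K. Ghosh, C. Jones and B. M. Reddy, \textit{Annular representations of free product categories}, arXiv:1803.06817.

\bibitem[GJR2]{GJR2} S. K. Ghosh, C. Jones and B. M. Reddy, \textit{Free oriented extensions of subfactor planar algebras}, arXiv:1805.08971.

\bibitem[IMP]{IMP} M. Izumi, S. Morrison and D. Penneys, \textit{Fusion categories between $\mathcal C\boxtimes\mathcal D$ and $\mathcal C*\mathcal D$}, arXiv:1308.5723.

\bibitem[LT]{LT} M. Land and G. Tamme, \textit{On the K-theory of pushouts}, arXiv:2304.12812.

\bibitem[LR]{LR} R. Longo and J. E. Roberts, \textit{A theory of dimension}, K-Theory 11 (1997), 103--159.

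\bibitem[NY]{NY} S. Neshveyev and M. Yamashita, \textit{A few remarks on the tube algebra of a monoidal category}, arXiv:1511.06332.

\bibitem[O]{O} A. Ocneanu, \textit{Chirality for operator algebras}, in Subfactors (Kyuzeso, 1993), World Scientific, 1994, 39--63.

\bibitem[PSV]{PSV} S. Popa, D. Shlyakhtenko and S. Vaes, \textit{Cohomology and $L^2$-Betti numbers for subfactors and quasi-regular inclusions}, arXiv:1511.07329.

\bibitem[PV]{PV} S. Popa and S. Vaes, \textit{Representation theory for subfactors, $\lambda$-lattices and C*-tensor categories}, Comm. Math. Phys. 340 (2015), 1239--1280.

\bibitem[RW]{RW} I. Raeburn and D. P. Williams, \textit{Morita equivalence and continuous-trace C*-algebras}, Amer. Math. Soc., 1998.

\bibitem[S]{S} J.-P. Serre, \textit{Trees}, Springer, 1980.

\bibitem[U]{U} Y. Ueda, \textit{Remarks on HNN extensions in operator algebras}, Illinois J. Math. 52 (2008), 705--725.

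\bibitem[Va]{Va} M. Valvekens, \textit{Some remarks on free products of rigid C*-2-categories}, arXiv:2008.12994.

\bibitem[Vo]{Vo} D. Voiculescu, \textit{Symmetries of some reduced free product C*-algebras}, Lecture Notes in Math. 1132, Springer, 1985, 556--588.

\bibitem[W]{W} S. Wang, \textit{Free products of compact quantum groups}, Comm. Math. Phys. 167 (1995), 671--692.

\bibitem[Y]{Y} S. Yamagami, \textit{Free products of semisimple tensor categories}, arXiv:math/0106214.

\end{thebibliography}

\end{document}
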